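\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sphere}{\mathbf{S}}
\newcommand{\PR}{\mathbf{P}_{\R}}
\newcommand{\PH}{\mathbf{PH}}
\newcommand{\SP}{\#\mathbf{P}_{\R}^{\dagger}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\hist}{\overline{\mathbf{X}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the real Toda theorem]
{Skolem functions, Betti numbers and a short proof of the real Toda theorem}
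\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu and Zell proved a real analogue of Toda's theorem: the compact polynomial
hierarchy over the reals can be decided in polynomial time with an oracle for
the Poincar\'e polynomials of semi-algebraic sets. We give a short and
elementary proof. Each existential quantifier is replaced by a disjunction of
copies, and each universal quantifier by a conjunction. The truth of the
sentence then depends on whether one explicit sphere bounds in one explicit
set. The argument uses no connectivity theorem for joins, no Vietoris--Begle
theorem and no duality. It needs no compactness hypothesis either, so it
proves the theorem for the whole real polynomial hierarchy, a case that Basu
and Zell left open.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{History and Background}

Toda's theorem \cite{Toda}, the inclusion
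$\PH\subset\mathbf{P}^{\#\mathbf{P}}$, says that a bounded number of
quantifier alternations can be traded for the ability to count. Basu and Zell
found a counterpart for the real machines of Blum, Shub and Smale \cite{BSS},
in which counting a set means computing its Betti numbers. (The classes are
recalled in Section~\ref{subsec:classes}.)

\begin{theorem}[Basu and Zell \cite{BZ}]\label{the:BZ}
$\PH^c_{\R}\subset\PR^{\SP}$.
\end{theorem}

Their proof, which builds on \cite{GVZ}, follows the homology of a definable
set through the removal of each quantifier. A projection is replaced by an
iterated fibered join. The two are compared using the connectivity of joins,
the Vietoris--Begle theorem and a direct limit over compact subsets. Universal
quantifiers are handled by Alexander duality, which exchanges closed and open
sets, so that two semi-algebraic models of the join are needed. The comparison
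fails for general sets. This is why Theorem~\ref{the:BZ} concerns only the
compact hierarchy, and the general case is posed as a problem in \cite{BZ}.

The analogues over $\mathbb{C}$ \cite{Basu12} and over algebraically closed
fields \cite{BP} also rest on joins and also assume compactness, and the
sheaf-theoretic framework of \cite{Basu15} is likewise modeled on the compact
hierarchy. For Turing machines and integer inputs, bounded versions of the
hierarchy are compared in \cite{SS}, and containments in the counting hierarchy
were obtained recently in \cite{Meiburg,OpenAI}. None of these results is used
below.

In this paper we do not follow the homology through the quantifiers. We write
down one quantifier-free formula, and we use Skolem functions to decide the
fate of a single homology class.

\subsection{The real complexity classes}\label{subsec:classes}

Throughout, $\R$ is a real closed field. All sets, maps and homotopies are
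semi-algebraic, and maps are continuous only when we say so. Homology has
integer coefficients. It is singular homology if $\R=\mathbb{R}$, and its
semi-algebraic version \cite{DK,EW} in general. We write $b_i(S)$ for the rank
of $\HH_i(S)$, and $P_S=\sum_i b_i(S)T^i$ for the Poincar\'e polynomial of $S$.

The definitions are those of \cite{BZ}. A sequence of sets lies in $\PR$ if a
machine over $\R$ tests membership in the $n$-th set in time polynomial in $n$.

\begin{definition}
A sequence $(S_n\subset\R^{k(n)})_{n>0}$ lies in $\PH_{\R}$ if there are a
fixed number of quantifiers $Q_1,\dots,Q_\omega\in\{\exists,\forall\}$ and a
sequence $(T_n)_{n>0}\in\PR$ such that
\begin{equation}\label{eq:PH}
\w\in S_n\iff
(Q_1\X^1\in\R^{k_1(n)})\cdots(Q_\omega\X^\omega\in\R^{k_\omega(n)})\;
(\w,\X^1,\dots,\X^\omega)\in T_n ,
\end{equation}
where $k,k_1,\dots,k_\omega$ are polynomials. The \emph{compact} hierarchy
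$\PH^c_{\R}$ is obtained by letting $\w$ and each $\X^j$ range over a unit
sphere, and by requiring $T_n$ to be closed.
\end{definition}

The equations of the spheres can be absorbed into $T_n$, so
$\PH^c_{\R}\subset\PH_{\R}$.

\begin{definition}
A sequence of functions $(f_\ell:\R^\ell\to\Z[T])_{\ell>0}$ lies in $\SP$ if
there are a sequence $(L_\ell\subset\R^\ell)_{\ell>0}\in\PR$ and a polynomial
$m$ such that $f_\ell(\mathbf{q})$ is always the Poincar\'e polynomial of the
fiber $\{\x\in\R^{m(\ell)}\mid(\x,\mathbf{q})\in L_{m(\ell)+\ell}\}$.
\end{definition}

\subsection{Statements of the main theorems}

Our main result contains Theorem~\ref{the:BZ}.

\begin{theorem}\label{the:main}
$\PH_{\R}\subset\PR^{\SP}$, and one call to the oracle suffices.
\end{theorem}

The same construction gives the second theorem of \cite{BZ}, without the
hypothesis that the quantifier-free part defines a closed set.

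\begin{theorem}\label{the:main2}
Fix $\omega>0$. Deciding sentences with $\omega$ blocks of quantifiers, each
ranging over a unit sphere, reduces in deterministic polynomial time over $\R$
to computing the Poincar\'e polynomial of a set given by a quantifier-free
formula. The same holds for unrestricted quantifiers if polynomials are encoded
by division-free straight-line programs.
\end{theorem}

\subsection{Summary of the main ideas}

\subsubsection{Two quantifiers}
Consider a sentence $\forall Z\,\exists Y\,\phi(Y,Z)$ in two real variables. If
it is false, some line $Z=c$ misses the set defined by $\phi$, and no path in
that set can cross from one side of the line to the other. If it is true, we
would like to cross along the graph of a Skolem function. But Skolem functions
jump, as when $\phi$ is the formula $Y=\frac12\operatorname{sign}Z$.

The remedy is to keep a spare witness, that is, to pass to
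$\phi(Y_0,Z)\vee\phi(Y_1,Z)$. In the example, fix $Y_1=0$ and travel with
$Y_0=-\frac12$ until $Z=0$. There $Y_1$ is a witness, so $Y_0$ is free to slide
to $\frac12$, and the path goes on. It lies in the solution set of
\[
|Z|\,Y_0=Z/2,\qquad Y_1=0 .
\]
These equations have \emph{continuous} coefficients, and each of their
solutions satisfies the disjunction.

\subsubsection{The general case}
A Skolem function of $p$ variables needs only $p+1$ copies, one for each
dimension in which a jump can occur. We copy every quantified block $p+1$
times. If the sentence is true, we get equations as above for the existential
variables, and they produce a disc spanning a fixed sphere. If it is false, we
get such equations for the universal variables, and they show that the sphere
does not bound. Gluing a cell along the sphere turns this alternative into the
value of a Betti number.

\subsubsection{Sources of the ideas}
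Copying a quantified block is taken from \cite{BZ,GVZ}. A disjunction of copies
is a fat wedge, the classical companion of the join in the theory of
Lusternik--Schnirelmann category \cite{CLOT}. Lemma~\ref{lem:equations} is a
semi-algebraic form of the bound of the Schwarz genus by the dimension
\cite{Schwarz}. Its proof, which thickens locally closed pieces by retractions,
is familiar from Farber's work on motion planning \cite{Farber}. The solution
sets of our equations are convex-valued correspondences of the kind used by
Kakutani \cite{Kakutani}, and the alternative between crossing and blocking is
in the spirit of Gale's treatment of Hex \cite{Gale}. What appears to be new is
their use for alternating quantifiers, in Proposition~\ref{prop:skolem}.

\medskip
Section~\ref{sec:top} contains the two topological statements that we need.
Section~\ref{sec:construction} describes the quantifier-free formula, and
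Section~\ref{sec:proof} proves the theorems.

\section{Topological Ingredients}\label{sec:top}

We write $I=[-1,1]$, and $\|\cdot\|$ is the maximum norm. From algebraic
topology we use only homotopy invariance, the Mayer--Vietoris sequence and the
homology of spheres. From semi-algebraic geometry we use the Tarski--Seidenberg
theorem, the existence of minima of continuous functions on non-empty closed
and bounded sets, and four textbook facts, for which we refer to \cite{vdD}.

\begin{enumerate}
\item[(F1)] For $S\subset\R^n\times\R^k$ there is a map, defined on the
projection of $S$ to $\R^n$, whose graph lies in $S$ (Chapter~6, (1.2)).
\item[(F2)] The domain of any map has a finite partition into sets on each of
which the map is continuous (Chapter~3, (2.11)).
\item[(F3)] If $C\neq\emptyset$, then
$\dim(\overline{C}\setminus C)<\dim C=\dim\overline{C}$ (Chapter~4, (1.8)).
\item[(F4)] If $A$ is closed in $X$, there are an open subset $U\supset A$ of
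$X$ and a continuous retraction $U\to A$ (Chapter~8, (3.3)).
\end{enumerate}

\subsection{Continuous equations for a discontinuous map}

\begin{lemma}\label{lem:equations}
Let $s:\R^n\to I^k$ be any map, and let $p\geq n$. There are continuous maps
$\lambda_i:\R^n\to\R$ and $\mu_i:\R^n\to\R^k$, for $0\leq i\leq p$, with
$\|\mu_i\|\leq\lambda_i$ and the following property. For every $\x\in\R^n$
there is an $i$ such that the only solution $\y$ of
$\lambda_i(\x)\,\y=\mu_i(\x)$ is $s(\x)$.
\end{lemma}

\begin{proof}
Put $F_0=\R^n$. Given a closed set $F_i$, partition it by (F2) into finitely
many sets $C$ on which $s$ is continuous, and let $F_{i+1}\subset F_i$ be the
closure of the union of the sets $\overline{C}\setminus C$. The pieces $C$ cut
$M_i=F_i\setminus F_{i+1}$ into relatively closed subsets, so $s$ is continuous
on $M_i$. By (F3) the dimension drops at each step until the set is empty.
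Hence $M_0,\dots,M_p$ cover $\R^n$.

The set $M_i$ is closed in the open set $\R^n\setminus F_{i+1}$. By (F4) there
are an open set $U_i\subset\R^n$ and a continuous retraction $r_i:U_i\to M_i$.
Let $\lambda_i$ be the distance to $\R^n\setminus U_i$, or the constant $1$ if
$U_i=\R^n$. Let $\mu_i=\lambda_i\cdot(s\circ r_i)$ on $U_i$, and $\mu_i=0$
elsewhere. Then $\|\mu_i\|\leq\lambda_i$, which also gives the continuity of
$\mu_i$ at points outside $U_i$. For $\x\in M_i$ we have $\lambda_i(\x)>0$ and
$\mu_i(\x)=\lambda_i(\x)s(\x)$.
\end{proof}

\subsection{Crossing and blocking}

Let $(\y,\z)$ be the coordinates of $\R^e\times\R^a$, where $a\geq2$.

\begin{definition}\label{def:force}
We say that \emph{$\y$ forces} a set $D\subset\R^e\times\R^a$ if $D$ contains
all the solutions of some system
\[
\lambda_\nu\,y_\nu=\mu_\nu\qquad(1\leq\nu\leq e),
\]
where $\lambda_\nu,\mu_\nu$ are continuous functions of
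$(y_1,\dots,y_{\nu-1},\z)\in\R^{\nu-1}\times\R^a$ with
$|\mu_\nu|\leq\lambda_\nu$. Exchanging the roles of $\y$ and $\z$ defines the
phrase \emph{$\z$ forces $D$}.
\end{definition}

\begin{notation}\label{not:W}
Let $B=[-2,2]^a$, with boundary sphere $\partial B=\{\|\z\|=2\}$. For
$D\subset\R^e\times\R^a$ put
\begin{align*}
W&=D\cup(\R^e\times\partial B),\\
W^+&=(W\times\{0\})\cup\{(0,\z,t)\mid t\geq0,\ \|\z\|+t=2\}.
\end{align*}
Thus $W^+$ is $W$ with a cone attached along the map
$\iota:\partial B\to W$, $\iota(\z)=(0,\z)$.
\end{notation}

\begin{proposition}\label{prop:cross}
Let $D\subset\R^e\times\R^a$.
\begin{enumerate}
\item If $\y$ forces $D$, then $b_a(W^+)=b_a(W)+1$.
\item If $\z$ forces the complement of $D$, then $b_a(W^+)=b_a(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cover $W^+$ by the open subsets $\{t<2\}$ and $\{t>0\}$. The first deformation
retracts onto $W$, the second is contractible, and their intersection is
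homeomorphic to $\partial B\times(0,2)$. The Mayer--Vietoris sequence reads
\[
0\to\HH_a(W)\to\HH_a(W^+)\to\HH_{a-1}(\partial B)
\xrightarrow{\ \iota_*\ }\HH_{a-1}(W),
\]
and $\HH_{a-1}(\partial B)\cong\Z$. It is therefore enough to show that
$\iota_*$ is zero in case (1) and injective in case (2).

\smallskip
(1) On $I^e\times B$ let $g=\max_\nu|\lambda_\nu y_\nu-\mu_\nu|$, and let
\[
K=\{g=0\}\cup(I^e\times\partial B).
\]
This is a closed subset of $I^e\times B$, and $K\subset W$. By (F4) there is a
continuous retraction $r:U\to K$ with $U$ open in $I^e\times B$. The function
$g$ is positive on the closed and bounded set $(I^e\times B)\setminus U$, so
$\{g\leq\eps\}\subset U$ for some $\eps>0$.

Now solve $y_\nu=\mu_\nu/(\lambda_\nu+\eps)$ successively for
$\nu=1,\dots,e$. This defines a continuous map $\y=f(\z)$ from $B$ to $I^e$. On
its graph $|\lambda_\nu y_\nu-\mu_\nu|=\eps|y_\nu|\leq\eps$, so the graph lies
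in $U$. Hence $\z\mapsto r(f(\z),\z)$ maps the contractible set $B$
continuously into $W$. Its restriction to $\partial B$ is
$\z\mapsto(f(\z),\z)$, which is linearly homotopic to $\iota$ inside
$I^e\times\partial B\subset W$. So $\iota_*=0$.

\smallskip
(2) This time we have equations $\lambda_\nu z_\nu=\mu_\nu$, $1\leq\nu\leq a$,
with no common solution in $D$. Define a continuous map $v:W\to\R^a$ by
\[
v_\nu=(\lambda_\nu+\delta)\,z_\nu-\mu_\nu,\qquad\delta=\max(0,\|\z\|-1).
\]
A point of $W$ with $\|\z\|\leq1$ lies in $D$ and has $\delta=0$, so $v\neq0$
there. At a point with $\|\z\|>1$, choose $\nu$ with $|z_\nu|=\|\z\|$. Then
\begin{equation}\label{eq:outward}
z_\nu v_\nu\geq\lambda_\nu(z_\nu^2-|z_\nu|)+\delta z_\nu^2>0 .
\end{equation}
So $v$ maps $W$ into $\R^a\setminus\{0\}$. By \eqref{eq:outward}, the linear
homotopy from $v\circ\iota$ to the inclusion of $\partial B$ also avoids $0$.
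That inclusion is a homotopy equivalence $\partial B\to\R^a\setminus\{0\}$.
Hence $v_*\iota_*$ is an isomorphism, and $\iota_*$ is injective.
\end{proof}

\section{A Semi-algebraic Construction}\label{sec:construction}

Consider a sentence
\begin{equation}\label{eq:Phi}
\Phi=(Q_1\X^1\in\Omega_1)\cdots(Q_\omega\X^\omega\in\Omega_\omega)\;
\phi(\X^1,\dots,\X^\omega),
\end{equation}
where $\phi$ is quantifier-free and $\Omega_j\subset I^{k_j}$, with
$k_j\geq1$. Neither the $\Omega_j$ nor the set defined by $\phi$ need be open
or closed. Put $p=k_1+\dots+k_\omega$.

\begin{definition}[Expansion]\label{def:expansion}
For each word $u$ of length $j$ in the letters $0,\dots,p$, where
$1\leq j\leq\omega$, take a new block $\X_u$ of $k_j$ variables. Let $\hist_u$
be the list of blocks indexed by the non-empty prefixes of $u$, shortest first.
(It is empty for the empty word $\emptyset$.) Define quantifier-free formulas
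$\theta_u$ by descending recursion on the length $|u|$. If $|u|=\omega$, let
$\theta_u=\phi(\hist_u)$. If $|u|=j-1<\omega$, let
\[
\theta_u=
\begin{cases}
\displaystyle\bigvee_{i=0}^p\,(\X_{ui}\in\Omega_j\ \wedge\ \theta_{ui})
&\text{if }Q_j=\exists,\\[3ex]
\displaystyle\bigwedge_{i=0}^p\,(\X_{ui}\notin\Omega_j\ \vee\ \theta_{ui})
&\text{if }Q_j=\forall.
\end{cases}
\]
List the variables of the blocks $\X_u$ with $Q_{|u|}=\exists$ as
$\y=(y_1,\dots,y_e)$, and the others as $\z=(z_1,\dots,z_a)$, in both cases by
increasing $|u|$. Let $D(\Phi)\subset\R^e\times\R^a$ be the set defined by
$\theta_\emptyset$.
\end{definition}

The formula $\theta_\emptyset$ has $e+a\leq p(p+1)^\omega$ variables and
contains $(p+1)^\omega$ copies of $\phi$.

\begin{proposition}\label{prop:skolem}
If $\Phi$ is true, then $\y$ forces $D(\Phi)$. If $\Phi$ is false, then $\z$
forces the complement of $D(\Phi)$.
\end{proposition}

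\begin{proof}
Negating $\Phi$ exchanges the two quantifiers and negates $\phi$. By De
Morgan's laws it replaces $D(\Phi)$ by its complement and exchanges $\y$ with
$\z$. So we may assume that $\Phi$ is true.

Let $\Phi_j(\X^1,\dots,\X^j)$ be $\Phi$ with its first $j$ quantifiers deleted.
For each $j$ with $Q_j=\exists$, (F1) provides a Skolem function
$s_j:\R^{k_1+\dots+k_{j-1}}\to I^{k_j}$, meaning that
\begin{equation}\label{eq:skolem}
\Phi_{j-1}(\x)\ \Longrightarrow\ s_j(\x)\in\Omega_j\ \wedge\ \Phi_j(\x,s_j(\x)).
\end{equation}
(Put $s_j(\x)=0$ where $\Phi_{j-1}(\x)$ fails.) Apply
Lemma~\ref{lem:equations} to $s_j$ to obtain $\lambda^j_i$ and $\mu^j_i$, and
impose the equations
\[
\lambda^j_i(\hist_u)\,\X_{ui}=\mu^j_i(\hist_u)
\qquad(Q_j=\exists,\ |u|=j-1,\ 0\leq i\leq p).
\]
There is one scalar equation for each $y_\nu$, and its coefficients involve
only blocks indexed by shorter words. So the system has the form required in
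Definition~\ref{def:force}.

Fix a solution. We show by descending induction on $|u|$ that, at this point,
$\Phi_{|u|}(\hist_u)$ implies $\theta_u$. For $|u|=\omega$ the two formulas are
the same. Let $|u|=j-1$, and assume $\Phi_{j-1}(\hist_u)$.

If $Q_j=\forall$, then every $i$ with $\X_{ui}\in\Omega_j$ satisfies
$\Phi_j(\hist_{ui})$, and hence $\theta_{ui}$. If $Q_j=\exists$, then
Lemma~\ref{lem:equations} gives an $i$ with $\X_{ui}=s_j(\hist_u)$. By
\eqref{eq:skolem} this $i$ satisfies $\X_{ui}\in\Omega_j$ and
$\Phi_j(\hist_{ui})$, and hence $\theta_{ui}$. In both cases $\theta_u$ holds.

Since $\Phi_0=\Phi$ is true, the solution satisfies $\theta_\emptyset$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Let $\Phi$ be as in \eqref{eq:Phi}. After adding a dummy universal quantifier
if necessary, we have $a\geq p+1\geq2$. Form $W$ and $W^+$ from $D=D(\Phi)$ as
in Notation~\ref{not:W}. Propositions~\ref{prop:cross} and~\ref{prop:skolem}
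give
\begin{equation}\label{eq:key}
b_a(W^+)-b_a(W)=
\begin{cases}
1&\text{if $\Phi$ is true},\\
0&\text{if $\Phi$ is false}.
\end{cases}
\end{equation}

This decides $\Phi$ with two Poincar\'e polynomials. To manage with one, put
$N=e+a+1$, let $\Sphere^N\subset\R^{N+1}$ be the unit sphere, regard $W$ as a
subset of $W^+\subset\R^N$, and set
\[
V(\Phi)=(W\times\{0\})\cup(W^+\times\Sphere^N)\subset\R^{N}\times\R^{N+1}.
\]
The two parts are disjoint and closed in $V(\Phi)$, so
$P_{V(\Phi)}=P_W+(1+T^N)P_{W^+}$. Both $P_W$ and $P_{W^+}$ have degree less
than $N$, and $a<N$. Therefore \eqref{eq:key} becomes
\begin{equation}\label{eq:one}
\Phi\text{ is true}\iff 2\,b_{a+N}(V(\Phi))-b_a(V(\Phi))=1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $(S_n)_{n>0}$ be given by \eqref{eq:PH}, and fix an input $\w$. The map
$t\mapsto t/(1-t^2)$ sends $(-1,1)$ onto $\R$. Substituting it for every
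quantified variable turns the condition $\w\in S_n$ into a sentence
$\Phi_{n,\w}$ of the form \eqref{eq:Phi}, with $\Omega_j=(-1,1)^{k_j(n)}$. (We
declare $\phi$ false outside $\Omega_1\times\dots\times\Omega_\omega$.) One
evaluation of $\phi$ costs at most $p$ substitutions and one membership test
for $T_n$.

Since $\omega$ is fixed, $N$ and $(p+1)^\omega$ are polynomially bounded in
$n$. So, given $n$ and $\w$, membership in $V(\Phi_{n,\w})$ can be tested in
time polynomial in $n$. Encode $(n,\w)$ as
$\mathbf{q}=(1,\dots,1,0,\w)\in\R^\ell$, with $n$ leading ones. Pad
$V(\Phi_{n,\w})$ with zero coordinates so that it lies in $\R^{m(\ell)}$, for a
fixed increasing polynomial $m$. These sets are then the fibers of a sequence
in $\PR$, which we take to be empty over all other $\mathbf{q}$. Hence
$\mathbf{q}\mapsto P_{V(\Phi_{n,\w})}$ belongs to $\SP$. By \eqref{eq:one}, one
value of this function decides whether $\w\in S_n$.
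\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main2}]
A sentence whose quantifiers range over unit spheres already has the form
\eqref{eq:Phi}. Definition~\ref{def:expansion} and Notation~\ref{not:W} give a
quantifier-free formula for $V(\Phi)$. It consists of $O((p+1)^\omega)$ copies
of $\phi$ with renamed variables, together with polynomially many linear and
quadratic conditions. It can be written down in polynomial time, and
\eqref{eq:one} applies.

For unrestricted quantifiers, first make the substitution of the previous
proof. Carry numerators and denominators separately through each straight-line
program, which increases its length only linearly. The denominators are
products of factors $1-t^2$, so they are positive on the open cube and can be
dropped without changing any sign.
\end{proof}

\begin{remark}
The method of \cite{BZ} also recovers all the Betti numbers of a set defined by
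a compact quantified formula with free variables. Theorem~\ref{the:BZ} needs
only a truth value, and that is all we compute. We never determine $b_a(W)$ or
$b_a(W^+)$, only their difference, and this is why no hypothesis on the
topology of the sets is required.
\end{remark}

\end{document}
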